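# Global uniqueness of Kerr spin, inclination and emission radius from a segment of a single lensed ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular ring around a Kerr black hole has a direct image and a sequence of higher-order images. The critical curve is the limit of this sequence and is not itself the image of any ring. We ask whether a segment of one image of finite order determines the black hole when the ring, the order and the calibration of the screen are all unknown. For $0<a\le 1$ and $0<i\le\pi/2$ we prove that it does. If two such segments coincide after orientation-preserving projective maps of the screen, then their spins, inclinations, ring radii, ring latitudes and orders agree, and so do the two maps. The result covers the direct image, every photon subring of a thin ring, and the edge of the inner shadow. We show that ring images are transcendental curves, and then use an Ax–Schanuel theorem to recover the critical curve from a segment.

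## I. Introduction

Horizon-scale imaging [1] has raised the prospect of resolving individual lensed images of the emission around a black hole [2]. The basic curves in such a picture are the images of order $n=0,1,2,\dots$ of a circular ring [3]. They include the edges of the lensing bands [4] and the edge of the inner shadow [5]. As $n\to\infty$ they approach the critical curve.

Earlier uniqueness results concern this limit. Mars, Paganini and Oancea excluded continuous degeneracies of Kerr–Newman shadows seen off the axis [6]. Hioki, Miyamoto and Harada gave numerical evidence that a segment of the Kerr critical curve fixes the spin $a$ and the inclination $i$ [7]. Hioki then proved this for $0<a<1$, up to rigid motions of the screen [8]. That proof relies on the critical curve being algebraic [9].

At finite order the curve is defined by elliptic integrals and depends on the unknown ring. Proposed measurements therefore often combine two features, such as the photon ring with the inner shadow [5] or with the direct image [10]. We know of no earlier uniqueness theorem for a single image of finite order.

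Our main result is that any segment of any one such image determines $a$, $i$, the radius and latitude of the ring, and $n$. The screen may be subject to an unknown projective map, which includes an unknown centre, position angle and mass-to-distance ratio. The result also holds at $a=1$, where uniqueness fails for segments of the critical curve [8]. For the limit $n=\infty$ we extend the theorem of Ref. [8] from rigid motions to affine maps, and we show that this limit cannot be confused with any finite order.

The radial and polar motions define two families of elliptic curves with the same invariant $g_2$. We use this to prove that a ring image contains no algebraic arc. The Ax–Schanuel theorem of Blázquez-Sanz, Casale, Freitag and Nagloo [11] then forces two images with a common segment to have proportional defining functions. The curves along which the two families degenerate must therefore match, and these curves give the parameters.

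Section II describes the rays, Sec. III their periods, and Sec. IV the ring images. Section V contains the uniqueness proof and the limiting cases, and Sec. VI concludes. We set $G=c=M=1$.

## II. Null geodesics and the distant observer

### A. Screen coordinates

Let $z=(\alpha,\beta)$ be Bardeen coordinates for an observer at infinity with inclination $i$. The ray arriving at $z$ has conserved quantities [3]

$$\xi=-\alpha\sin i,\qquad \eta=\beta^2+(\alpha^2-a^2)\cos^2 i. \tag{1}$$

We also use $A=a^2-\xi^2-\eta$ and

$$\begin{aligned}K&=\eta+(\xi-a)^2=(\alpha+a\sin i)^2+\beta^2,\\ K_+&=\eta+(\xi+a)^2=(\alpha-a\sin i)^2+\beta^2.\end{aligned} \tag{2}$$

These satisfy $KK_+=A^2+4a^2\eta$.

### B. Backward rays

Put $\Delta=r^2-2r+a^2$, with larger root $r_+$, and $p=a^2-a\xi$. The radial potential is

$$R(r)=(r^2+p)^2-K\Delta=r^4+Ar^2+2Kr-a^2\eta. \tag{3}$$

Let $\tau$ be Mino time measured backward from the observer, and set $x=1/r$ and $u=\cos\theta$. Then

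$$\dot x^2=X(x):=1+Ax^2+2Kx^3-a^2\eta x^4,\qquad \dot u^2=U(u):=\eta+Au^2-a^2u^4. \tag{4}$$

More precisely, $\ddot x=X'/2$ and $\ddot u=U'/2$, with $(x,\dot x)=(0,1)$ and $(u,\dot u)=(\cos i,\beta\sin i)$ at $\tau=0$. The solutions depend holomorphically on $(\tau,z)$. We follow each ray until it reaches $r_+$ or returns to infinity, including the endpoint.

## III. Radial and polar periods

Throughout, $0<a\le1$ and $0<i\le\pi/2$. In this section $z$ is complex.

### A. Weierstrass invariants

Let $f$ be a polynomial of degree at most four with invariants $g_2,g_3$. Let $y(\tau)$ be a nonconstant solution of $\dot y^2=f(y)$ with $y(0)=y_0$. The Biermann–Weierstrass formula [12], applied to Kerr geodesics in Ref. [13], reads

$$\wp(\tau;g_2,g_3)=\frac{\dot y(\tau)\dot y(0)+f(y_0)}{2(y-y_0)^2}+\frac{f'(y_0)}{4(y-y_0)}+\frac{f''(y_0)}{24}. \tag{5}$$

By continuity it also holds when $f$ has multiple roots. At a time when $y=y_0$, the right side is infinite if $\dot y(\tau)=\dot y(0)$. Otherwise its value is $f'(y_0)^2/[16f(y_0)]-f''(y_0)/12$.

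The quartics $X$ and $U$ have the same $g_2$:

$$g_2=\frac{A^2}{12}-a^2\eta,\qquad g_3^\theta=-\frac{A^3}{216}-\frac{a^2A\eta}{6},\qquad g_3^r=g_3^\theta-\frac{K^2}{4}. \tag{6}$$

For $k=r,\theta$ write $\wp_k=\wp(\,\cdot\,;g_2,g_3^k)$, and let $\Lambda_k$ be its set of poles. The discriminants $D_k=g_2^3-27(g_3^k)^2$ are

$$D_\theta=-\frac{a^2\eta K^2K_+^2}{16},\qquad D_r=-\frac{K^2P}{16},\qquad P=a^2\eta K_+^2+A^3+36a^2A\eta+27K^2. \tag{7}$$

The set $\Lambda_k$ is a lattice when $D_k\neq0$ and has rank at most one when $D_k=0$. In both cases $(\wp_k,\wp_k')$ determines $\tau$ modulo $\Lambda_k$.

We will use the following fact.

**(S)** On an irreducible algebraic curve in the screen with $K\not\equiv0$, the projective point $[g_2^3:(g_3^\theta)^2:K^4]$ is not constant.

To prove it, go to infinity along the curve. Then $s=|A|^{1/2}+|\eta|^{1/4}\to\infty$. Since $\xi^2=a^2-A-\eta$, we have $K=2a^2-A-2a\xi=O(s^2)$. The weighted homogeneous polynomials $g_2$ and $g_3^\theta$ vanish together only at $A=\eta=0$, so $|g_2|^3+|g_3^\theta|^2\ge cs^{12}$ for some $c>0$. The last coordinate thus tends to zero relative to the other two. If the point were constant, $K$ would vanish identically.

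### B. Poles of the $j$-invariants

The polynomial $P$ is the sextic of Ref. [8], whose zero set contains the critical curve. Its leading form is

$$-(\alpha^2+\beta^2)^2\left[(1-a^2\cos^2i)\alpha^2+(1-a^2)\beta^2\right]. \tag{8}$$

For $a<1$ it is irreducible over $\mathbb C$ [8, Sec. V A]. For $a=1$,

$$P=-(\xi-2)^2P_4,\qquad P_4=(K_+-4)^2-16K=(K_+-12)^2-64(2-\xi).$$

The quartic $P_4$ is also irreducible. As a quadratic in $\beta^2$ it is irreducible over $\mathbb C(\alpha)$, because $2-\xi$ is not a square. It could therefore factor only as $Q(\alpha,\beta)Q(\alpha,-\beta)$, which would make $P_4(\alpha,0)$ a square. With $y=\alpha-\sin i$, however,

$$P_4(\alpha,0)=(y^2-4y-4-8\sin i)(y^2+4y-4+8\sin i),$$

and the root $y=2+\sqrt{8+8\sin i}$ is simple.

Let $j_k=1728g_2^3/D_k$, and let $L_\infty$ be the line at infinity. The curves of poles in the projective plane are

$$\operatorname{Pol}j_\theta=L_\infty\cup\{\eta KK_+=0\},\qquad \operatorname{Pol}j_r=L_\infty\cup\{KP=0\}. \tag{9}$$

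The line $L_\infty$ occurs because $g_2^3$ has degree 12 and $D_k$ has degree 10. No other factor cancels, since that would require $g_2=g_3^k=0$ along a curve. For $k=\theta$, or on $K=0$, this condition gives the finite set $A=\eta=0$. In the remaining case it contradicts (S).

### C. Monodromy of logarithms

Consider a Weierstrass family over a smooth irreducible complex variety $B$, with nowhere vanishing discriminant and nonconstant $j$. Let $W=\Lambda\otimes\mathbb Q$ be the rational span of its period germs. The monodromy group has finite index in $\mathrm{SL}_2(\mathbb Z)$, so $W$ is an absolutely irreducible representation of $\pi_1(B)$.

A holomorphic germ $\ell$ is a *logarithm* if $(\wp(\ell),\wp'(\ell))$ is an algebraic section of the family, possibly the zero section. Continuation along a loop $g$ changes $\ell$ by a period. The following fact is known [14], and we recall its proof.

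**(M)** If $\ell\not\equiv0$ is a logarithm, the differences $g\ell-\ell$ span $W$.

Their span is invariant, so it is $W$ or zero. Suppose it is zero. Then each $\ell/N$, with $N$ a positive integer, defines a single-valued section. This section is algebraic, because its $N$th multiple is. It is also infinitely divisible. The group of sections is finitely generated by the Lang–Néron theorem [15], so the section is zero. Hence $\ell/N\in\Lambda$ for every $N$, and $\ell\equiv0$.

## IV. Segments of ring images

A *ring* is a circle $r=r_e$, $\theta=\theta_e$. We write $x_e=1/r_e$ and $u_e=\cos\theta_e$, and we work in the domain

$$0<a\le1,\qquad 0<i\le\frac{\pi}{2},\qquad r_+\le r_e\le\infty,\qquad 0<\theta_e<\pi. \tag{10}$$

We discard rays with constant $u$. Apart from isolated points, these are the equatorial rays seen by an edge-on observer, which lie on a straight line in the screen.

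For every other ray, let $\tau_0<\tau_1<\cdots$ be the positive times at which $u=u_e$. The *ring image of order $n$* is

$$\mathcal I_n(a,i,r_e,\theta_e)=\{z\in\mathbb R^2:\ \tau_n(z)\text{ exists and }x(\tau_n(z);z)=x_e\}. \tag{11}$$

For $\theta_e=\pi/2$, the choices $r_e=r_+$ and $r_e=\infty$ give the edges of the lensing bands [4]. The choice $r_e=r_+$, $n=0$ gives the edge of the inner shadow [5].

A *segment* of $\mathcal I_n$ is any uncountable subset, for example an arc of positive length. A *screen map* for a segment is a real projective transformation that is finite and has positive Jacobian on it.

## V. Global uniqueness from segments of ring images

We prove the following statement.

**Theorem.** *Let $\mathcal S\subset\mathcal I_n(a,i,r_e,\theta_e)$ and $\mathcal S'\subset\mathcal I_{n'}(a',i',r_e',\theta_e')$ be segments with parameters in the domain (10). Let $E$ and $E'$ be screen maps for them. If $E(\mathcal S)=E'(\mathcal S')$, then*

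$$(a,i,r_e,\theta_e,n)=(a',i',r_e',\theta_e',n'),\qquad E=E'.$$

The critical curve is treated in Sec. V E.

### A. Ring images contain no algebraic arc

We first prove a statement about germs.

**(T)** Let $\mathcal C$ be an irreducible algebraic curve in the complex screen with $K\not\equiv0$. There is no holomorphic germ $\ell\not\equiv0$ on $\mathcal C$ for which each of $\wp_r(\ell)$ and $\wp_\theta(\ell)$ is algebraic or identically infinite.

Suppose that such a germ exists. There are three cases.

*Case 1: $g_2\not\equiv0$, and both ratios $(g_3^k)^2/g_2^3$ are constant.* By Eq. (6), $K^4/g_2^3$ is constant too. This contradicts (S).

*Case 2: $g_2\not\equiv0$, and one of these ratios is not constant.* Call that family 1 and the other family 2. Pass to a finite cover of an open part of $\mathcal C$ on which both pairs $(\wp_k(\ell),\wp_k'(\ell))$ are single valued.

The differences $g\ell-\ell$ lie in both $\Lambda_1$ and $\Lambda_2$, and by (M) they span $\Lambda_1\otimes\mathbb Q$. Hence $\Lambda_2$ is a lattice commensurable with $\Lambda_1$. In suitable bases,

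$$\Lambda_1=\mathbb Z\omega_1+\mathbb Z\omega_2,\qquad \Lambda_2=\mathbb Zq_1\omega_1+\mathbb Zq_2\omega_2,$$

where $q_1,q_2$ are positive rationals and $t=\omega_2/\omega_1$ lies in the upper half-plane. The two lattices have the same $g_2$, so

$$E_4(t)=q_1^{-4}E_4(q_2t/q_1),\qquad E_4(t)=1+240e^{2\pi\mathrm it}+\cdots.$$

Since $t$ is not constant, this identity holds on the whole half-plane. The constant term gives $q_1=1$, and the next term gives $q_2=1$. Thus $g_3^r=g_3^\theta$, which means $K\equiv0$, a contradiction.

*Case 3: $g_2\equiv0$.* By (S) and Eq. (6), neither $g_3^k$ vanishes identically, and their ratio is not constant. Put $s_k=(g_3^k)^{1/6}$ and $\wp_0=\wp(\,\cdot\,;0,1)$. Then $\wp_0(s_k\ell)=s_k^{-2}\wp_k(\ell)$ is algebraic or identically infinite, so $d(s_k\ell)$ is an algebraic differential.

It follows that

$$\frac{d(s_r\ell)}{s_r}-\frac{d(s_\theta\ell)}{s_\theta}=\ell\,d\log\frac{s_r}{s_\theta}$$

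is algebraic, and hence so is $\ell$. Because $\wp_0$ is transcendental, both $s_r\ell$ and $s_\theta\ell$ must be constant. Then $s_r/s_\theta$ is constant, a contradiction. This proves (T).

We deduce that **every algebraic curve meets $\mathcal I_n$ in at most a countable set.** Suppose that an irreducible curve $\mathcal C$ meets it in an uncountable set. Then $K\not\equiv0$ on $\mathcal C$, because $K$ has only one real zero.

The pairs $(z,\tau_n(z))$ lie in the analytic subset of $\mathcal C\times\mathbb C$ defined by $x=x_e$, $u=u_e$. Uncountably many of them must lie on one local branch of dimension one. Since $x$ is not constant in $\tau$, this branch is generically a graph $\tau=\ell(z)$, with $\ell\not\equiv0$. On it $\dot x^2=X(x_e)$ and $\dot u^2=U(u_e)$. By Eq. (5), each of $\wp_r(\ell)$ and $\wp_\theta(\ell)$ is then algebraic or identically infinite, contrary to (T).

### B. Information contained in a segment

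Assume the hypothesis of the theorem and put $T=E'^{-1}\circ E$. Primed functions refer to the primed parameters and are pulled back by $T$.

*Local defining functions.* The product $X(x_e)U(u_e)$ is a nonzero polynomial in $z$. By Sec. V A it vanishes at only countably many points of $\mathcal S$, and the same holds for its primed version. Remove these points, and choose $z_0$ so that it gives a condensation point of the uncountable set of triples $(z,\tau_n(z),\tau'_{n'}(z))$.

The implicit function theorem gives holomorphic functions $\ell_r,\ell_\theta$ near $z_0$ such that

$$x(\ell_r(z);z)=x_e,\qquad u(\ell_\theta(z);z)=u_e,\qquad \ell_r(z_0)=\ell_\theta(z_0)=\tau_n(z_0)>0.$$

It also gives the corresponding functions $\ell_r',\ell_\theta'$. Put

$$F=\ell_r-\ell_\theta,\qquad F'=\ell_r'-\ell_\theta'.$$

Both vanish at uncountably many points of $\mathcal S$ near $z_0$. Also $F\not\equiv0$, by (T) applied to a real line through $z_0$. Their common zero set therefore has an irreducible curve branch $\gamma$ that contains uncountably many points of $\mathcal S$. By Sec. V A, $\gamma$ lies in no algebraic curve.

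*The period bundle.* By Eq. (5), the four functions $\ell_k$ are logarithms over a smooth irreducible surface $B$, which is a finite unramified cover of the complement of an algebraic curve in the screen. We take the base point on $\gamma$.

For each of the four families form the period matrix

$$\Pi=\begin{pmatrix}\omega_1&\omega_2&\ell\\ \tilde\omega_1&\tilde\omega_2&\zeta(\ell)\\0&0&1\end{pmatrix}.$$

Here $\zeta$ is the Weierstrass zeta function and $\tilde\omega_1,\tilde\omega_2$ are its quasi-periods. If $\ell$ is itself a period, $\zeta(\ell)$ is replaced by the corresponding quasi-period. After shrinking $B$, these matrices solve the Gauss–Manin system, which is flat, algebraic and regular singular [16]. Continuation multiplies each on the right by a matrix

$$\begin{pmatrix}m&v\\0&1\end{pmatrix},\qquad m\in\mathrm{SL}_2(\mathbb Z),\quad v\in\mathbb Z^2.$$

Let $G\subset(\mathrm{SL}_2\ltimes\mathbb C^2)^4$ be the Zariski closure of the joint monodromy group. Passing to a finite cover, we may assume that $G$ is connected.

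Let $Y$ be the Zariski closure of the joint graph of the four matrices. For a regular singular system, $G$ is the differential Galois group [11, Sec. 2.3; 16]. Thus $Y\to B$ is a principal $G$-bundle with a flat connection whose leaves are Zariski dense, and $\dim Y=\dim G+2$. As differences of matrix entries, $F$ and $F'$ are regular functions on $Y$.

The Lie algebra $\mathfrak g$ of $G$ satisfies $[\mathfrak g,\mathfrak g]=\mathfrak g$. Indeed, the linear part of $G$ maps onto each factor $\mathrm{SL}_2$ and so is semisimple. The translation subgroup is a submodule of $(\mathbb C^2)^4$ and so has no trivial constituent.

A subalgebra and its algebraic hull have the same derived algebra [17, Sec. 7.9]. Hence no proper subalgebra of $\mathfrak g$ is Zariski dense, which means that $G$ is *sparse* in the sense of Ref. [11]. We can therefore apply the following result.

> **Ax–Schanuel theorem** [11, Theorem A]. Let $Y\to B$ be a principal $G$-bundle with a flat algebraic connection whose leaves are Zariski dense, and let $G$ be sparse. Let $V\subset Y$ be an irreducible algebraic subvariety, and let $\mathcal V$ be an irreducible analytic subset of the intersection of $V$ with a leaf. If $\dim V<\dim\mathcal V+\dim G$, then $\mathcal V$ projects into a proper algebraic subvariety of $B$.

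Let $V$ be the Zariski closure of the lift of $\gamma$ to the graph. Since $\gamma$ lies in no algebraic curve,

$$\dim V\ge\dim G+1=\dim Y-1,\qquad F=F'=0\ \text{ on }V. \tag{12}$$

*Irreducibility of the zero set.* We next show that $\{F=0\}\subset Y$ is an irreducible hypersurface on which $dF\ne0$.

By Eq. (9), $j_r$ has a pole along $P=0$, while $D_\theta$ is generically nonzero there. A suitable power of a small loop around this curve therefore acts with infinite order on $W_r$ and trivially on $W_\theta$. Hence $W_r$ and $W_\theta$ are not isomorphic. It also follows that the image $G_1$ of $G$ in the two unprimed factors has linear part $\mathrm{SL}_2\times\mathrm{SL}_2$.

The group $G_1$ acts on $\mathbb C^2\oplus\mathbb C^2$ by affine maps. Its translation subgroup is a submodule, so it is a sum of some of the two summands. A Levi subgroup has a fixed point $(c_r,c_\theta)$. The orbit of the origin is therefore

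$$O=\{(v_r(g),v_\theta(g)):g\in G\}=O_r\times O_\theta,$$

where each $O_k$ is $\mathbb C^2$, or $\mathbb C^2\setminus\{c_k\}$, or $\{0\}$. The last possibility is excluded by (M).

The complement of $O$ in $\mathbb C^4$ thus has complex codimension at least two, and $O$ is simply connected. Since $G$ is connected, the smooth orbit map $G\to O$ has connected fibres.

For $y\in Y$ and $g\in G$ we have

$$F(yg)=F(y)+\omega_r(y)\cdot v_r(g)-\omega_\theta(y)\cdot v_\theta(g),$$

where the period vectors $\omega_k(y)$ are nonzero. On each fibre of $Y\to B$, the function $F$ is therefore the pullback of a nonconstant affine function on $O$. Its zero set in that fibre is nonempty and irreducible, and $dF\neq0$ along it. So $\{F=0\}$ is smooth over $B$ with irreducible fibres, and is itself irreducible. The same argument applies to $F'$.

Equation (12) now gives $\{F=0\}=V=\{F'=0\}$, so $F'/F$ is a regular function without zeros on $Y$. On a connected algebraic group such a function is a constant times a character [18], and $G$ has no nontrivial characters. Thus $F'/F$ is constant on each fibre, and

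$$F'=fF \tag{13}$$

for a regular, nowhere vanishing function $f$ on $B$.

### C. Recovery of the spin, inclination and screen map

By (M), the differences $gF-F$ span a submodule of $W_r\oplus W_\theta$ that projects onto both summands. The summands are irreducible and not isomorphic, so this submodule is the whole sum. Equation (13) then gives

$$f\,(W_r\oplus W_\theta)=W_r'\oplus W_\theta'.$$

Multiplication by $f$ commutes with monodromy, so it maps each summand onto a summand.

If $fW_k=W'_l$, the two families are isogenous. Their $j$-invariants then satisfy a modular equation, which is monic in each variable. They therefore have the same curves of poles.

By Sec. III B, $\operatorname{Pol}j_r$ contains an irreducible curve of degree six or four, whereas $\operatorname{Pol}j_\theta'$ consists of lines and conics. Hence

$$fW_r=W_r',\qquad fW_\theta=W_\theta', \tag{14}$$

and $T$ carries each set in Eq. (9) to the corresponding set for $(a',i')$.

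The components common to the two sets in Eq. (9) are $L_\infty$ and the two non-real lines $K=0$. Since $T$ is real, it preserves $L_\infty$. It also preserves the pair of circular points at which $K=0$ meets $L_\infty$. Thus $T$ is a similarity.

The other non-real lines in $\operatorname{Pol}j_\theta$ form the set $K_+=0$. By Eq. (2), $T$ must send the real points $(\mp a\sin i,0)$ of these two pairs of lines to $(\mp a'\sin i',0)$. As $T$ preserves orientation,

$$T(z)=\lambda z,\qquad \lambda=\frac{a'\sin i'}{a\sin i}.$$

The remaining component of $\operatorname{Pol}j_\theta$ is $\eta=0$. This is an ellipse of axis ratio $\cos i$, or a line if $i=\pi/2$. Hence $i=i'$.

Finally, $T$ fixes every point of $L_\infty$, so the curves $P=0$ for $a$ and $a'$ have the same points at infinity. By Eq. (8), the two spins give the same value of

$$\frac{1-a^2}{1-a^2\cos^2i}.$$

This expression is strictly decreasing in $a$. Therefore $a=a'$ and $\lambda=1$, so $E=E'$.

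### D. Recovery of the ring and the order

The primed and unprimed families now coincide. By Eq. (14) and Schur's lemma, $f$ is a nonzero rational constant. Equation (13) gives

$$\ell_r'-f\ell_r=\ell_\theta'-f\ell_\theta=:h.$$

The monodromy differences of $h$ lie in $W_r\cap W_\theta=0$. An integer multiple of $h$ is a logarithm for the radial family, so (M) gives $h=0$. Thus, near $z_0$,

$$\ell_r'=f\ell_r,\qquad \ell_\theta'=f\ell_\theta. \tag{15}$$

It remains to show that $f=1$. Put $\mathcal T(r)=\int_r^\infty R^{-1/2}dr$. For real $z$ near $z_0$, one of two formulas holds:

- $\ell_r=\mathcal T(r_e)$, if the ray reaches the ring before any radial turning point.
- $\ell_r=2\mathcal T(r_t)-\mathcal T(r_e)$, if it reaches the ring after turning at a simple root $r_t$ of $R$, with $r_+<r_t<r_e$.

The same alternatives hold for $\ell_r'$. All these functions depend only on $(p,K)$, and the first identity in Eq. (15) holds on an open set of real $(p,K)$. We continue it analytically in these two variables.

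Suppose first that one of the two functions is of the second type. By symmetry we may take it to be $\ell_r$. Fix $p\neq-r_+^2$ and put $H(r)=(r^2+p)^2/\Delta$, so that $R=\Delta(H-K)$. Since $H\to\infty$ as $r\downarrow r_+$ and $H'(r_t)>0$, the function $H$ has a largest critical point $r_c$ in $(r_+,r_t)$.

Decrease $K$ to $H(r_c)$. The turning point remains simple and decreases to $r_c$, where $R$ acquires a multiple root. Hence $\mathcal T(r_t)\to\infty$. Meanwhile $\mathcal T(r_e)$ and $\mathcal T(r_e')$ stay bounded, because $R$ increases as $K$ decreases. Equation (15) then forces $\ell_r'$ to be of the second type as well, and $f=1$.

Suppose instead that both functions are of the first type. Then $r_e$ and $r_e'$ are finite, and $R>0$ and $r^2+p>0$ for $r\ge\min(r_e,r_e')$. These inequalities persist as we decrease $K$ to zero and then let $p\to\infty$. In that limit both functions are asymptotic to $\pi/(2\sqrt p)$, so again $f=1$.

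Evaluating Eq. (15) at $z_0$ now gives $\tau_n(z_0)=\tau'_{n'}(z_0)$. The same ray meets both rings at the same Mino time, so $r_e=r_e'$ and $\theta_e=\theta_e'$. The two sequences of crossing times then agree, and $n=n'$. This proves the theorem.

### E. Limiting cases

The critical curve is algebraic. By Sec. V A, no projective map can carry a segment of a finite-order image into a critical curve.

For two critical curves we have the following extension of Ref. [8].

*Let $0<a,a'<1$ and $0<i,i'\le\pi/2$. If an orientation-preserving affine map $T$ carries a segment of the critical curve of $(a,i)$ into that of $(a',i')$, then $(a,i)=(a',i')$ and $T$ is the identity.*

As in Ref. [8], irreducibility shows that $P(\,\cdot\,;a',i')\circ T$ is proportional to $P(\,\cdot\,;a,i)$. Put

$$\delta=(1-a^2)^{1/3},\qquad k=\frac{a^2\sin^2i}{\delta^3}>0.$$

The repeated factor of Eq. (8) shows that $T$ is a similarity. The simple factor, which is proportional to $(1+k)\alpha^2+\beta^2$, shows that the linear part of $T$ is diagonal and that $k=k'$. Neither sextic has a $\beta^5$ term. Hence $T(\alpha,\beta)=(\mu\alpha+\nu,\mu\beta)$ with real $\mu\neq0$ and real $\nu$.

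Write the spherical-orbit radius as $r_s=1+\delta v$, and put $\phi=v^2-2/v$ and $\psi=2v-1/v^2$. The conditions $R(r_s)=R'(r_s)=0$ give

$$a\xi=2+\delta^3-\delta^2\phi,\qquad K=4(\delta^2\phi+\delta\psi+a^2).$$

By Eqs. (1) and (2),

$$\alpha=\frac{\delta^2\phi-2-\delta^3}{a\sin i},\qquad \beta^2=\frac{\delta}{k}\left(4k\psi-\phi^2+2b\phi+c\right),\qquad b=\frac{2}{\delta^2}+(1+k)\delta, \tag{16}$$

where $c$ does not depend on $v$. The polynomial $P$ is an irreducible cubic in $\beta^2$, and $\phi$ has degree three in $v$. Equation (16) is therefore a birational parametrization of $P=0$ in the $(\alpha,\beta^2)$ plane.

It follows that $T$ induces a real Möbius map $v\mapsto v'$ for which $\phi(v')$ is an affine function of $\phi(v)$. This map preserves the double pole and the simple pole of $\phi$, so $v'=\kappa v$. Comparing coefficients gives $\kappa^3=1$, and hence $v'=v$.

The functions $1,\phi,\phi^2,\psi$ are linearly independent, so $\beta'^2=\mu^2\beta^2$ gives $b=b'$. At fixed $k$ the admissible values of $\delta$ satisfy $(1+k)\delta^3=1-a^2\cos^2i\le1$. On this interval

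$$\frac{db}{d\delta}=1+k-\frac{4}{\delta^3}<0.$$

Thus $\delta=\delta'$, and so $(a,i)=(a',i')$. Equation (16) then gives $\mu=1$ and $\nu=0$, as claimed.

Two boundary cases lie outside the domain (10). At $i=0$ all ring images are circles, so no uniqueness is possible with an unknown scale. At $a=0$ the polar family degenerates identically. Our proof does not apply there, and we make no claim.

## VI. Conclusion

For $0<a\le1$ and $0<i\le\pi/2$, one segment of one finite-order image of a circular ring determines the spin, the inclination, the ring and the order. It also determines an unknown projective calibration of the screen. In particular, an arc of the direct image or of the edge of the inner shadow fixes the mass-to-distance ratio, the position angle and the entire critical curve. The critical curve enters the proof as part of the locus where the radial periods degenerate, so it does not have to be observed.

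These statements concern exact data. They show that the degeneracies of a single feature discussed in Ref. [5] can only be approximate in this domain. They do not say how accurately a segment must be measured, and we expect short segments to be poorly conditioned. Quantitative stability, sources of finite width and charged black holes remain to be treated.

## References

1. Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019).
2. M. D. Johnson et al., Sci. Adv. **6**, eaaz1310 (2020).
3. S. E. Gralla and A. Lupsasca, *Lensing by Kerr black holes*, arXiv:1910.12873.
4. H. Paugnat, A. Lupsasca, F. H. Vincent and M. Wielgus, *Photon ring test of the Kerr hypothesis: Variation in the ring shape*, arXiv:2206.02781.
5. A. Chael, M. D. Johnson and A. Lupsasca, *Observing the inner shadow of a black hole*, arXiv:2106.00683.
6. M. Mars, C. F. Paganini and M. A. Oancea, *The fingerprints of black holes: shadows and their degeneracies*, arXiv:1710.02402.
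7. K. Hioki, U. Miyamoto and T. Harada, *Determining Kerr black hole spin and inclination from a segment of the critical curve in black hole images*, arXiv:2606.21921.
8. K. Hioki, *Global uniqueness of Kerr black hole spin and inclination from a segment of the critical curve*, arXiv:2608.24635.
9. S. E. Gralla and A. Lupsasca, *On the observable shape of black hole photon rings*, arXiv:2007.10336, Appendix C.
10. D. E. A. Gates, D. O. Chang, A. Held and D. C. M. Palumbo, *Photon ring astrometry I*, arXiv:2603.24722.
11. D. Blázquez-Sanz, G. Casale, J. Freitag and J. Nagloo, *A differential approach to Ax–Schanuel, I*, Ann. of Math., arXiv:2102.03384.
12. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Sec. 20.6.
13. A. Cieślik, E. Hackmann and P. Mach, *Kerr geodesics in terms of Weierstrass elliptic functions*, arXiv:2305.07771.
14. P. Corvaja, J. Noguchi and U. Zannier, arXiv:2005.06349, Sec. 3.1; F. Tropeano, arXiv:2402.07741, Sec. 1.2.
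15. S. Lang and A. Néron, Amer. J. Math. **81**, 95 (1959).
16. P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. **163** (Springer, 1970).
17. A. Borel, *Linear Algebraic Groups*, 2nd ed. (Springer, 1991).
18. M. Rosenlicht, Proc. Amer. Math. Soc. **12**, 984 (1961).
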